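\documentclass[10pt,a4paper,leqno]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbf{Q}}
\def\cO{{\mathcal O}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{Rk}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Hyperplane sections of (co)adjoint varieties via reflections}
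\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti and Perrin classified the homogeneous varieties whose general hyperplane section is stable under a maximal torus. We give a short proof of their theorem which is uniform in the group and uses only elementary properties of weights. We then recover the automorphisms and deformations of these sections. Finally, we show that their Bia{\l}ynicki-Birula subvarieties of middle dimension are Weyl group translates of ordinary Schubert varieties. This gives short proofs of the equivariant Chevalley formula and of the formula for the intersection form.
\end{abstract}

\section{Introduction}

A hyperplane section of a homogeneous space usually retains few of its symmetries. When a maximal torus survives, the section has a cell decomposition, and one can hope for a Schubert calculus.

Let $G$ be a connected complex reductive group, $V$ an irreducible representation of dimension at least $2$, and $X\subset\PP(V)$ the closed orbit.

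\paragraph{$T$-general pairs.} Following Benedetti and Perrin \cite{BP}, say that $X\subset\PP(V)$ is {\bf $T$-general} when the stabiliser in $G$ of a general hyperplane section contains a maximal torus.

\begin{question}
Which pairs $X\subset\PP(V)$ are $T$-general?
\end{question}

For $G$ simple, let $\Theta$ be the highest root and $\theta$ the highest short root. The variety $X$ is {\bf adjoint} if $V$ has highest weight $\Theta$, and {\bf quasi-minuscule} if $V$ has highest weight $\theta$. Our main purpose is to give a simpler proof of the following answer, which is \cite[Theorem 1.2]{BP}.

\begin{theorem}[see Subsection \ref{sub:classification}]\label{thm:main}
The pair $X\subset\PP(V)$ is $T$-general exactly when $G$ acts on $\PP(V)$ through a single simple factor and $X$ is adjoint, quasi-minuscule or equal to $\PP(V)$.
\end{theorem}

In \cite{BP}, necessity is obtained by a reduction to simple groups, followed by estimates on the sizes of Weyl group orbits which are checked type by type. Sufficiency for quasi-minuscule varieties goes through the classification of simple Jordan algebras and the theory of symmetric spaces, with a separate argument for $G_2$. For simple groups one could also consult the tables of generic stabilisers of \cite{AVE,Ela}.

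We use none of this. Suppose that a general vector of $V^\vee$ is conjugate to a vector of antidominant weight $\mu$, and let $\lambda$ be the highest weight of $V^\vee$. Then $\lambda-\mu$ is a root. The key observation is that either $\mu=0$, or the reflection in this root sends $\lambda$ to $\mu$. These two alternatives are the cases of the theorem. The tangent space criterion from which we start is classical: it is the one used to prove the conjugacy of Cartan subalgebras. For sufficiency, the closest earlier work is Panyushev's uniform study of the representations of highest weight $\theta$ and their generic stabilisers \cite{Pan}. We include the few lines that are needed.

The proof of Theorem \ref{thm:main} is complete at the end of Subsection \ref{sub:classification}. The rest of the paper reproves the results on the geometry and classical cohomology of the sections that accompany it in \cite{BP}.

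\paragraph{Linear sections of $T$-general pairs.} Let $Y$ be a general hyperplane section of an adjoint or quasi-minuscule variety. In Proposition \ref{prop:aut} we determine $\Aut^0(Y)$ and $\dim\HHH^1(Y,T_Y)$, as in \cite[Proposition 1.3]{BP}, from one application of Bott's theorem. For the automorphisms of arbitrary smooth sections, see Benedetti and Manivel \cite{BM}.

\paragraph{Cohomology of $Y$.} The torus fixed points of $X$ and $Y$ are indexed by a set $\aleph$ of roots. So are the Schubert varieties $X_\alpha\subset X$ and the closures $Y_\alpha\subset Y$ of the Bia{\l}ynicki-Birula cells. The varieties $Y_\alpha$ with $\alpha$ simple are the delicate ones, and a reflection identifies them.

\begin{proposition}[see Proposition \ref{prop:cells}]
If $\alpha\in\aleph$ is a simple root, then $Y_{-\alpha}=X_{-\alpha}$ and $Y_\alpha=s_\alpha X_{-\alpha}$.
\end{proposition}

We deduce the equivariant Chevalley formula \cite[Theorem 1.4]{BP}, first found for $X=\IGr(2,2n)$ in \cite{Ben}, and the intersection form on the middle cohomology \cite[Theorem 1.5]{BP}. These are Theorems \ref{thm:chevalley} and \ref{thm:form}. The proofs need no congruences along $T$-stable curves and no opposite cells.

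For the intersection form we move $Y$ by the Weyl group and deform it back. This monodromy idea is familiar for Hessenberg varieties, where it gives Tymoczko's dot action \cite{BC}, and it was applied to the present varieties in \cite{GLLX,BBP}. Benedetti, Billi and Perrin \cite{BBP} take the intersection form of \cite{BP} as an input in their study of the monodromy, whereas we argue in the opposite direction. We do not revisit quantum cohomology, for which see \cite{BP,GLLX,BBP}.

\setcounter{tocdepth}{1}
\tableofcontents

\paragraph{Notations}

The centre of $G$ acts on $V$ by scalars, so we may assume that $G$ is semisimple. Fix a maximal torus $T$ with Lie algebra $\fh\subset\fg$, and opposite Borel subgroups $B,B^-$ containing it. We write $\Delta$ for the roots, $\Phi$ for the simple roots, $\fg_\gamma$ for the root spaces, $\haut$ for the height, $\rho$ for the half sum of the positive roots and $W$ for the Weyl group. We fix a $W$-invariant scalar product $(\ ,\ )$ on weights. In simply laced types, every root is both long and short.

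The irreducible representation of highest weight $\lambda$ is $\nabla_\lambda$. We set $U=V^\vee$, write $U_\mu$ for its weight spaces, and denote by $Y_u\subset X$ the hyperplane section defined by $u\in U\setminus\{0\}$.

We use the following textbook facts (see \cite{Bou,Hum}). Two dominant weights have non-negative scalar product. The dominant roots of a simple group are $\Theta$ and $\theta$, and the representations $\nabla_\Theta=\fg$ and $\nabla_\theta$ are self-dual. A weight $\nu$ of $\nabla_\lambda$ satisfies $(\nu,\nu)\leq(\lambda,\lambda)$, and in case of equality it lies in $W\lambda$ and has multiplicity one. The closed orbits in $\PP(V)$ and $\PP(U)$ are quotients of $G$ by opposite parabolic subgroups, so they have the same dimension.

\section{Hyperplane sections stable under a maximal torus}

\subsection{Classification of $T$-general pairs}\label{sub:classification}

We first turn the problem into linear algebra.

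\begin{lemma}\label{lem:criterion}
The pair $X\subset\PP(V)$ is $T$-general if and only if $G\cdot U_\mu$ is dense in $U$ for some weight $\mu$. For a given $\mu$, this density holds if and only if there is $u\in U_\mu$ with
\begin{equation}\label{eq:criterion}
U=U_\mu\oplus\bigoplus_{\gamma\in\Delta}\fg_\gamma\cdot u .
\end{equation}
\end{lemma}

\begin{proof}
The divisor $Y_u$ determines $u$ up to a scalar, so it is $T$-stable if and only if $u$ is a weight vector. The first assertion follows, because maximal tori are conjugate and the sets $G\cdot U_\mu$ are constructible and finite in number.

The map $G\times U_\mu\to U$ is dominant if and only if its differential is onto at some point. By equivariance we may take this point of the form $(1,u)$. The image of the differential there is $U_\mu+\fg\cdot u$, which is the right hand side of \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
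Assume that the pair is $T$-general, and take $\mu$ as in the lemma. Acting by $W$, we may assume that $-\mu$ is dominant. The highest weight $\lambda$ of $U$ is dominant and non-zero, so $\lambda\neq\mu$. By \eqref{eq:criterion},
$$\gamma=\lambda+(-\mu)$$
is a root. It belongs to one simple factor of $G$. The simple coroots of the other factors vanish on $\gamma$, hence on both of its dominant summands. These factors therefore act trivially on $U$, and we may assume that $G$ is simple.

If $\mu=0$, then $\lambda$ is a dominant root, so $X$ is adjoint or quasi-minuscule.

If $\mu\neq0$, then $(\lambda,-\mu)\geq0$ gives $(\gamma,\lambda)>0$ and $(\gamma,-\mu)>0$. In the equality
$$2=\langle\gamma^\vee,\lambda\rangle+\langle\gamma^\vee,-\mu\rangle,$$
both terms are thus positive integers, so both equal $1$. Hence $\mu=\lambda-\gamma=s_\gamma(\lambda)$, and $G\cdot\PP(U_\mu)$ is the closed orbit in $\PP(U)$. Being dense, it is all of $\PP(U)$. Comparing dimensions, we get $X=\PP(V)$.

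We turn to the converse. If $X=\PP(V)$, then $G$ is also transitive on $\PP(U)$, and the pair is $T$-general. Otherwise we may assume that $G$ is simple and $U=\fg$ or $U=\nabla_\theta$. We claim that the non-zero weights of $U$ are roots and have multiplicity one. This is clear for $\fg$. For $\nabla_\theta$, normalise $(\theta,\theta)=2$. Roots then have even square length and integral scalar products, so the root lattice is even. A non-zero weight $\nu$ of $\nabla_\theta$ lies in this lattice, so $(\nu,\nu)\geq(\theta,\theta)$. This forces $\nu\in W\theta$ and proves the claim.

Let $\gamma$ be a non-zero weight of $U$. The sum $\bigoplus_{i\in\ZZ}U_{i\gamma}$ is a module over the subalgebra $\mathfrak{sl}_2$ attached to $\gamma$, so $\fg_\gamma\cdot U_0=U_\gamma$. Since $U_\gamma$ is a line, every $u\in U_0$ outside finitely many hyperplanes satisfies
\begin{equation}\label{eq:regular}
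\fg_\gamma\cdot u=U_\gamma\quad\text{for all non-zero weights $\gamma$ of $U$.}
\end{equation}
This gives \eqref{eq:criterion} with $\mu=0$.
\end{proof}

\begin{remark}
The variants of the classification given in \cite{BP} follow at once.
\begin{enumerate}
\item A closed orbit in the projective space of a reducible representation spans an irreducible subrepresentation, to which the theorem applies. Hypersurfaces of a given multidegree are the hyperplane sections for the corresponding embedding, so they are covered as well.
\item If $X=\PP(V)$, we can take $\mu\neq0$ above. Then $\gamma$ is a dominant root which is not a fundamental weight. The only such roots are $\varpi_1+\varpi_n$ in type $A_n$ and $2\varpi_1$ in type $C_n$ (see \cite{Bou}). So $V$ is, up to duality, the standard representation of $\SL_{n+1}$ or $\Sp_{2n}$.
\end{enumerate}
\end{remark}

\subsection{Automorphisms and deformations}

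From now on $G$ is simple of rank at least $2$ and $V=\nabla_\varpi$ with $\varpi\in\{\Theta,\theta\}$. We set $Y=Y_u$ for a general $u\in U_0$. Since $G\cdot U_0$ is dense in $U$, the variety $Y$ is conjugate to a general hyperplane section, and in particular is smooth.

\begin{proposition}\label{prop:aut}
\begin{enumerate}
\item Let $X$ be adjoint, not of type $C_n$. Then $\Aut^0(Y)$ is the image of $T$, and $h^1(Y,T_Y)$ equals $\rk(G)-2$ in type $A$ and $\rk(G)-1$ otherwise.
\item Let $X$ be quasi-minuscule, not adjoint. Then $\Aut^0(Y)$, up to isogeny, and $h^1(Y,T_Y)$ are as follows.
\end{enumerate}
\begin{center}
\begin{tabular}{cccc}
Type & $X$ & $\Aut^0(Y)$ & $h^1(Y,T_Y)$\\
\hline
$B_n$ & $\QQ_{2n-1}$ & $\SO_{2n}$ & $0$\\
$C_n$, $n\geq3$ & $\IGr(2,2n)$ & $(\SL_2)^n$ & $n-3$\\
$F_4$ & $F_4/P_4$ & $\SO_8$ & $0$\\
$G_2$ & $\QQ_5$ & $\SO_6$ & $0$
\end{tabular}
\end{center}
\end{proposition}

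Here $\QQ_m$ is the smooth quadric of dimension $m$. In the omitted adjoint case of type $C_n$, the section $Y$ is a smooth quadric. The exception in type $A$ is not recorded in \cite[Proposition 1.3]{BP}, but it agrees with the computation by Jordan algebras in that paper.

\begin{proof}
The row $G_2$ is the row $B_3$, so we leave it aside. In the remaining cases $\HHH^0(X,T_X)=\fg$ and $\HHH^1(X,T_X)=0$ by \cite{Dem}. Moreover $\HHH^0(X,T_X(-1))=0$: by \cite{Wahl}, this vanishing holds for every smooth polarised variety of dimension at least $2$ other than $(\PP^m,\cO(1))$.

The fibre of $T_X(-1)$ at the $B$-fixed point has weights $\beta=\varpi-\gamma$, where $\gamma$ runs over the roots with $(\gamma,\varpi)>0$. These are weights of $V$. One is zero and the others are roots. Let $d$ be the number of simple roots among them. On $G/B$, the pull-back of $T_X(-1)$ is filtered by the line bundles with these fibre weights. By Bott's theorem \cite{Bott}, the weight $0$ contributes only $\HHH^0=\CC$, a simple root contributes only $\HHH^1=\CC$, and $\beta$ contributes nothing if $\rho-\beta$ is singular. We check that this covers all cases.
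\begin{itemize}
\item If $\beta$ is positive and not simple, then $\langle\beta^\vee,\rho\rangle\geq2$. So $\rho-\beta$ is shorter than $\rho$, and hence singular.
\item If $\beta$ is negative, then $\varpi\neq\Theta$, and $-\beta$ is a short root other than $\theta$. It is not dominant, so $\langle\delta^\vee,\beta\rangle=1$ for some $\delta\in\Phi$. Then $\langle\delta^\vee,\rho-\beta\rangle=0$.
\end{itemize}
Thus $\HHH^i(X,T_X(-1))=0$ for $i\neq1$, and the Euler characteristic gives $h^1(X,T_X(-1))=d-1$. It follows that $\fg$ has codimension $d-1$ in $\HHH^0(Y,T_X|_Y)$ and that $\HHH^1(Y,T_X|_Y)=0$. The normal bundle sequence yields
$$0\to\HHH^0(Y,T_Y)\to\HHH^0(Y,T_X|_Y)\xrightarrow{\ \phi\ }U/\CC u\xrightarrow{\ \kappa\ }\HHH^1(Y,T_Y)\to0,$$
where $\kappa$ is the Kodaira--Spencer map and $\phi(x)=\pm x\cdot u$ for $x\in\fg$. By \eqref{eq:regular}, the restriction $\phi|_\fg$ has cokernel $U_0/\CC u$ and kernel $\fl=\fh\oplus\bigoplus_{U_\gamma=0}\fg_\gamma$. We claim that
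\begin{equation}\label{eq:aut}
\HHH^0(Y,T_Y)=\fl\quad\text{and}\quad h^1(Y,T_Y)=\dim U_0-d.
\end{equation}

For $X$ adjoint, $d$ counts the simple roots not orthogonal to $\Theta$, so $d=2$ in type $A$ and $d=1$ otherwise. For the rows $B_n$, $C_n$ and $F_4$, it counts the sets $\{\alpha_n\}$, $\{\alpha_1,\alpha_2\}$ and $\{\alpha_3,\alpha_4\}$ in the numbering of \cite{Bou}. If $d=1$, then \eqref{eq:aut} is proved. If $d=2$, it suffices to find a non-zero element of $U_0/\CC u$ in $\Ker\kappa$. Indeed, the image of $\phi$ is then one dimension larger than $\phi(\fg)$, and so $\Ker\phi=\fl$.

When $d=2$, the variety $X$ is the hyperplane section $z_1+\dots+z_m=0$ of $\PP^n\times\PP^n$, of $\Gr(2,2n)$ or of the Cayley plane. The $z_i$ are respectively the products $x_iy_i$, the Pl\"ucker coordinates $p_{2i-1,2i}$ and the diagonal entries of a $3\times3$ Hermitian octonionic matrix. In each case $m\geq3$, the $z_i$ span $U_0$ with the single relation $\sum z_i=0$, and diagonal automorphisms of the larger variety rescale the $z_i$ independently. Write $u=\sum t_iz_i$, with the $t_i$ distinct. For small $s$, rescaling $z_i$ by $1+st_i$ carries $Y$ onto the section of $X$ defined by $\sum t_i(1+st_i)^{-1}z_i$. Differentiating at $s=0$ gives $\kappa(\sum t_i^2z_i)=0$. By Vandermonde, $\sum t_i^2z_i$ is non-zero in $U_0/\CC u$. (This is the Jordan square of $u$, which plays the same role in \cite{BP}.)

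This proves \eqref{eq:aut}. For $X$ adjoint, $\fl=\fh$ and $\dim U_0=\rk(G)$. For the rows $B_n$, $C_n$ and $F_4$, the algebra $\fl$ is spanned by $\fh$ and the long root spaces. It has type $D_n$, $A_1^n$ and $D_4$, while $\dim U_0$ is $1$, $n-1$ and $2$.
\end{proof}

\section{Geometry of the cells}

Set $\aleph=W\varpi$ and $\Phi_\aleph=\Phi\cap\aleph$. We write $\beta\sim\alpha$ when $\alpha$ and $\beta$ both lie in $\Phi_\aleph$ and are adjacent in the Dynkin diagram. The $T$-fixed points of $X$ are the points $x_\alpha=\PP(V_\alpha)$ for $\alpha\in\aleph$. Let $p_\alpha$ be a generator of $U_{-\alpha}$, that is, the coordinate dual to $V_\alpha$. Note that $W$ acts on the set of $T$-stable subvarieties of $X$.

\subsection{Reminders on Schubert varieties}

Set $X_\alpha=\overline{B^-\cdot x_\alpha}$. Recall that for $\delta\in\Phi$,
\begin{equation}\label{eq:stable}
\langle\delta^\vee,\alpha\rangle\geq0\ \Longrightarrow\ s_\delta X_\alpha=X_\alpha,
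\end{equation}
and that $X_{s_\delta(\alpha)}$ is a divisor in $X_\alpha$ if the inequality is strict. Chevalley's formula \cite{Che} states that
$$\dv(p_\alpha|_{X_\alpha})=\sum_\gamma\langle\gamma^\vee,\alpha\rangle X_{s_\gamma(\alpha)},$$
summed over the positive roots $\gamma$ such that $X_{s_\gamma(\alpha)}$ is a divisor in $X_\alpha$. The following explicit form is due to Chaput and Perrin \cite{CP}. We include the short proof.

\begin{lemma}\label{lem:X}
The dimension of $X$ is an odd number $2k+1$. The Schubert varieties of dimension $k+1$ and $k$ are the $X_\alpha$ and the $X_{-\alpha}$ respectively, for $\alpha\in\Phi_\aleph$. Moreover
$$\dv(p_\alpha|_{X_\alpha})=\begin{cases}
\displaystyle\sum_{\delta\in\Phi,\ \langle\delta^\vee,\alpha\rangle>0}\langle\delta^\vee,\alpha\rangle X_{s_\delta(\alpha)}&\text{if }\alpha\in\aleph\setminus\Phi_\aleph,\\[3ex]
\displaystyle 2X_{-\alpha}+\sum_{\beta\sim\alpha}X_{-\beta}&\text{if }\alpha\in\Phi_\aleph.
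\end{cases}$$
\end{lemma}

\begin{proof}
For a root $\gamma$, set $\ell(\gamma)=\haut(\gamma)$ if $\varpi=\theta$, and $\ell(\gamma)=\haut(\gamma^\vee)$ if $\varpi=\Theta$. If $\alpha\in\aleph$, $\gamma\neq\alpha$ and $(\gamma,\alpha)>0$, then $\ell(s_\gamma(\alpha))=\ell(\alpha)-\ell(\gamma)$. Descend from $\varpi$ by simple reflections. Each step lowers $\dim X_\alpha$ by one. It also lowers $\ell(\alpha)$ by one, except for a step from a simple root to its opposite, which lowers it by two. With $k=\ell(\varpi)-1$, and since $X_{-\varpi}$ is a point, we get $\dim X_\alpha=k+\ell(\alpha)$ for $\alpha>0$ and $\dim X_\alpha=k+1+\ell(\alpha)$ for $\alpha<0$.

Now let $\gamma$ occur in Chevalley's formula. If $\alpha$ and $s_\gamma(\alpha)$ have the same sign, then $\ell(\gamma)=1$ and $\gamma$ is simple. Otherwise $\alpha$ and $\beta=-s_\gamma(\alpha)$ are both simple, and $\gamma$ is proportional to $\alpha+\beta$. So either $\gamma=\alpha=\beta$, or $\beta\sim\alpha$ and $\gamma=\alpha+\beta$. Conversely, all these roots give divisors.
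\end{proof}

\subsection{Bia{\l}ynicki-Birula cells of $Y$}

Let $E\subset V$ be the sum of the weight spaces of non-zero weight, and set $F=X\cap\PP(E)$. The set $F$ is $W$-stable, and it lies in $Y_{u'}$ for every non-zero $u'\in U_0$. In particular $Y$ contains all the points $x_\alpha$.

The orbits $B^-\cdot x_\alpha$ are the attracting sets of a one-parameter subgroup of $T$. By \cite{BB} applied to the smooth variety $Y$, the sets $Y\cap B^-\cdot x_\alpha$ are affine spaces. Their closures $Y_\alpha$ give a basis $\sigma_\alpha=[Y_\alpha]$ of $\HHH^*(Y,\ZZ)$, and also of the equivariant cohomology $\HHH_T^*(Y)$ over $\HHH_T^*({\rm pt})$.

\begin{proposition}\label{prop:cells}
Let $\alpha\in\aleph$.
\begin{enumerate}
\item If $\alpha$ is negative, then $Y_\alpha=X_\alpha\subset F$.
\item If $\alpha$ is positive and not simple, then $\dv(u|_{X_\alpha})=Y_\alpha$.
\item If $\alpha$ is simple, then $Y_\alpha=s_\alpha X_{-\alpha}\subset F$ and $\dv(u|_{X_\alpha})=Y_\alpha+Y_{-\alpha}+\sum_{\beta\sim\alpha}Y_{-\beta}$.
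\end{enumerate}
\end{proposition}

\begin{proof}
The span of $X_\alpha$ only involves weights $\nu\leq\alpha$, which proves 1.

Let $\alpha$ be positive. By \eqref{eq:regular}, the space $\fg_{-\alpha}\cdot u=U_{-\alpha}$ does not vanish on $V_\alpha$. Hence $u$ does not vanish on $\fg_{-\alpha}\cdot V_\alpha$, and $Y$ is transverse to $B^-\cdot x_\alpha$ at $x_\alpha$. Thus $X_\alpha\not\subset Y$, and $Y_\alpha$ has multiplicity one in $\dv(u|_{X_\alpha})$. Any other component misses the open cell, so it is a Schubert divisor of $X_\alpha$ contained in $Y$. By what we have just seen, it is indexed by a negative root. By Lemma \ref{lem:X} there is no such divisor unless $\alpha$ is simple, which proves 2.

Let $\alpha$ be simple. Then $X_\alpha$ is $s_\alpha$-stable and contains $X_{-\alpha}$ as a divisor. So $s_\alpha X_{-\alpha}$ is an irreducible divisor of $X_\alpha$ which lies in $F\subset Y$ and passes through $x_\alpha$. It is therefore $Y_\alpha$. As $G$ is connected, $Y_\alpha$ and $X_{-\alpha}$ have the same class in $\HHH^*(X,\ZZ)$. The cycles $\dv(u|_{X_\alpha})$ and $\dv(p_\alpha|_{X_\alpha})$ also have the same class. Since Schubert classes are linearly independent, Lemma \ref{lem:X} gives the remaining multiplicities.
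\end{proof}

\section{Cohomology of the sections}

Let $j:Y\to X$ be the inclusion. For $\alpha\in\aleph$, set
$$\tau_\alpha=\sigma_\alpha+\sigma_{-\alpha}+\sum_{\beta\sim\alpha}\sigma_{-\beta}\ \text{ if }\alpha\in\Phi_\aleph,\qquad\tau_\alpha=\sigma_\alpha\ \text{ otherwise}.$$
By Proposition \ref{prop:cells}, we have $j^*[X_\alpha]=\tau_\alpha$ for $\alpha>0$, in both ordinary and equivariant cohomology.

\subsection{Chevalley formula}

Let $h\in\HHH^2_T(X)$ be the hyperplane class, normalised to have value $\varpi-\alpha$ at $x_\alpha$. We use the same letter for its restriction to $Y$. The hyperplane $p_\alpha=0$ misses $x_\alpha$, so its class is $h-\varpi+\alpha$. Hence, for a $T$-stable subvariety $Z$ of $X$ (resp. of $Y$) not contained in this hyperplane, we have in $\HHH_T^*(X)$ (resp. in $\HHH_T^*(Y)$)
\begin{equation}\label{eq:div}
[\dv(p_\alpha|_Z)]=(h-\varpi+\alpha)\cup[Z].
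\end{equation}

\begin{theorem}[Equivariant Chevalley formula]\label{thm:chevalley}
The following equalities hold in $\HHH^*_T(Y)$.
\begin{enumerate}
\item For $\alpha\in\aleph\setminus\Phi_\aleph$,
$$h\cup\sigma_\alpha=(\varpi-\alpha)\sigma_\alpha+\sum_{\delta\in\Phi,\ \langle\delta^\vee,\alpha\rangle>0}\langle\delta^\vee,\alpha\rangle\,\tau_{s_\delta(\alpha)}.$$
\item For $\alpha\in\Phi_\aleph$,
$$h\cup\sigma_\alpha=(\varpi-\alpha)\sigma_\alpha-\alpha\sum_{\beta\sim\alpha}\sigma_{-\beta}+\sum_{\delta\in\Phi,\ \langle\delta^\vee,\alpha\rangle<0}|\langle\delta^\vee,\alpha\rangle|\,\sigma_{-s_\delta(\alpha)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply \eqref{eq:div} and Lemma \ref{lem:X} to $Z=X_\alpha$. If $\alpha<0$, do so in $Y$. If $\alpha>0$, do so in $X$ and pull back by $j$.

2. Translating the formula of Lemma \ref{lem:X} for $X_{-\alpha}$ by $s_\alpha$ gives
$$\dv(p_\alpha|_{Y_\alpha})=\sum_{\delta\in\Phi,\ \langle\delta^\vee,\alpha\rangle<0}|\langle\delta^\vee,\alpha\rangle|\ s_\alpha X_{-s_\delta(\alpha)}.$$
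By \eqref{eq:div}, it remains to find the class of each term. If $\delta\notin\aleph$, then $\alpha$ and $\delta$ have different lengths, so
$$\langle\alpha^\vee,-s_\delta(\alpha)\rangle=\langle\alpha^\vee,\delta\rangle\langle\delta^\vee,\alpha\rangle-2\geq0.$$
By \eqref{eq:stable}, the class of $s_\alpha X_{-s_\delta(\alpha)}$ is then $\sigma_{-s_\delta(\alpha)}$.

Otherwise $\delta=\beta\sim\alpha$ and $s_\delta(\alpha)=\alpha+\beta$. By Lemma \ref{lem:X}, we have $\dv(p_{-\beta}|_{X_{-\beta}})=X_{-\alpha-\beta}+R$, where the components of $R$ are indexed by negative roots whose support does not contain $\alpha$. By \eqref{eq:stable}, both $R$ and $X_{-\beta}$ are $s_\alpha$-stable. Hence $\dv(p_{-\alpha-\beta}|_{X_{-\beta}})=s_\alpha X_{-\alpha-\beta}+R$. Subtracting these two equalities and using \eqref{eq:div}, we obtain
$$[s_\alpha X_{-\alpha-\beta}]=\sigma_{-\alpha-\beta}-\alpha\,\sigma_{-\beta},$$
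and the formula follows.
\end{proof}

\begin{remark}
In \cite[Theorem 1.4]{BP} the formula is given as a list of coefficients, to be read in the range allowed by degrees. To recover that list, expand the classes $\tau$ in 1. This only matters for $\alpha=s_\delta(\eta)$, with $\eta\in\Phi_\aleph$ and $\delta\in\Phi$ adjacent to $\eta$. If $\delta\notin\aleph$, the class $\sigma_{-\beta}$ has coefficient $\langle\delta^\vee,\alpha\rangle$ for $\beta=\eta$ and for $\beta\sim\eta$. If $\delta\in\aleph$, it has coefficient $2$ for $\beta\in\{\eta,\delta\}$, and coefficient $1$ for the other neighbours $\beta\in\Phi_\aleph$ of $\eta$ or $\delta$.
\end{remark}

\subsection{Middle cohomology}

We have $\dim Y=2k$, and the classes $\sigma_{\pm\alpha}$ for $\alpha\in\Phi_\aleph$ form a basis of $\HHH^{2k}(Y,\ZZ)$. We write $a\cdot b$ for the intersection number. Set $\varepsilon=(-1)^k=(\sqrt{-1})^{\dim Y}$ and $\Gamma_\alpha=\sigma_\alpha-\sigma_{-\alpha}$. Let $w_0$ be the longest element of $W$. Consider the following matrices indexed by $\Phi_\aleph$: the identity $I$, the Cartan matrix $C=(\langle\alpha^\vee,\beta\rangle)$, and the permutation matrix $J$ of $-w_0$.

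Proposition \ref{prop:cells} gives $j_*\sigma_\beta=j_*\sigma_{-\beta}=[X_{-\beta}]$. The class $[X_\alpha]$ is Poincar\'e dual to $[X_{w_0(\alpha)}]$, so the projection formula yields
\begin{equation}\label{eq:ambient}
\tau_\alpha\cdot\sigma_\beta=\tau_\alpha\cdot\sigma_{-\beta}=J_{\alpha\beta}\qquad(\alpha,\beta\in\Phi_\aleph).
\end{equation}

\begin{lemma}\label{lem:gamma}
For $\alpha,\beta\in\Phi_\aleph$, we have $\Gamma_\alpha\cdot\sigma_{-\beta}=-\varepsilon I_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Let $Z,Z'\subset F$ be $T$-stable subvarieties of dimension $k$. The smooth sections $Y_{u'}$ with $u'\in U_0$ form a smooth projective family over a connected base, and they all contain $Z$ and $Z'$. So the number $[Z]\cdot[Z']$ is the same in all of them. Since $w\in W$ gives an isomorphism $Y_u\to Y_{wu}$, we deduce that $[wZ]\cdot[wZ']=[Z]\cdot[Z']$ in $Y$.

The reflection $s_\alpha$ exchanges $Y_\alpha$ and $Y_{-\alpha}$. By \eqref{eq:stable}, it preserves $Y_{-\beta}$ for $\beta\neq\alpha$. Therefore $\Gamma_\alpha\cdot\sigma_{-\beta}=0$ for $\beta\neq\alpha$, and $\sigma_\alpha\cdot\sigma_\alpha=\sigma_{-\alpha}\cdot\sigma_{-\alpha}$. The last equality gives $\Gamma_\alpha\cdot\Gamma_\alpha=-2\,\Gamma_\alpha\cdot\sigma_{-\alpha}$.

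The classes $\tau_\beta$ and $\sigma_{-\beta}$, for $\beta\in\Phi_\aleph$, form a basis of the unimodular lattice $\HHH^{2k}(Y,\ZZ)$. By the above and \eqref{eq:ambient}, the indivisible class $\Gamma_\alpha$ is orthogonal to all of them except $\sigma_{-\alpha}$. Hence $\Gamma_\alpha\cdot\sigma_{-\alpha}=\pm1$.

As in \cite{BP}, the sign comes from Hodge theory. The algebraic class $\Gamma_\alpha$ is primitive, because $h\cup\Gamma_\alpha=j^*j_*\Gamma_\alpha=0$ in ordinary cohomology. The Hodge--Riemann relations give $\varepsilon\,\Gamma_\alpha\cdot\Gamma_\alpha>0$, so $\Gamma_\alpha\cdot\sigma_{-\alpha}=-\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:form}
In the basis formed by $(\sigma_\alpha)_{\alpha\in\Phi_\aleph}$ followed by $(\sigma_{-\alpha})_{\alpha\in\Phi_\aleph}$, the intersection form has matrix
$$(4I-C)^{-1}\begin{pmatrix}J+\varepsilon(C-3I)^2&J+\varepsilon(C-3I)\\ J+\varepsilon(C-3I)&J+\varepsilon I\end{pmatrix},$$
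where the first factor multiplies each block. In particular $(\Gamma_\alpha\cdot\Gamma_\beta)=\varepsilon(4I-C)$.
\end{theorem}

\begin{proof}
Set $N=C-3I$ and $K=I-N=4I-C$. The Dynkin diagram has no cycle, so $K$ is conjugate to $C$ by a diagonal matrix of signs, and is invertible. Let $P=(\sigma_\alpha\cdot\sigma_\beta)$, $Q=(\sigma_\alpha\cdot\sigma_{-\beta})$ and $A=(\sigma_{-\alpha}\cdot\sigma_{-\beta})$. Lemma \ref{lem:gamma} says that $Q=A-\varepsilon I$, so $Q$ is symmetric. Since $\tau_\alpha=\sigma_\alpha-\sum_\beta N_{\alpha\beta}\sigma_{-\beta}$, the equalities \eqref{eq:ambient} read
$$P-NQ=Q-NA=J.$$
We obtain successively $KA=J+\varepsilon I$, then $KQ=KA-\varepsilon K=J+\varepsilon N$, and finally $KP=KJ+NKQ=J+\varepsilon N^2$. The last assertion is $P-2Q+A=\varepsilon K$.
\end{proof}

\end{document}
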